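\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\Ocal}{\mathcal{O}}
\newcommand*{\dd}{\mathrm{d}}

\begin{document}

\title[A short proof of Paulsen's theorem]{A short proof of Paulsen's theorem \\ on degrees of cycles on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $n\ge3$.
Paulsen proved that, for a positive proportion of all integers $d$, the positive-dimensional subvarieties of a very general hypersurface of degree $d$ in $\PP^{n+1}$ all have degree divisible by $d$.
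For $n=3$, this settles a conjecture of Griffiths and Harris in those degrees.
We give a short proof from textbook facts.
It replaces very general abelian varieties by an explicit cyclic cover of a product of elliptic curves, and it needs none of the theorems of Mather, Debarre--Hulek--Spandaw and Dickman on which the original proof relies.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are complex, and curves are projective, irreducible and reduced.

By the Noether--Lefschetz theorem, a very general surface of degree $d\ge4$ in $\PP^3$ contains only curves whose degree is a multiple of $d$.
The following analogue was proposed by Griffiths and Harris \cite{GH} for $n=3$, and in this generality by Paulsen \cite{Pau}:
\begin{conjecture}\label{conj}
For $n\ge3$ and $d\ge2n$, all closed subvarieties of positive dimension in a very general hypersurface $X\subset\PP^{n+1}$ of degree $d$ have degree divisible by $d$.
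\end{conjecture}
For the weaker question of bounding these degrees from below, see \cite{CCZ} and the references there.

\subsection{The method of Koll\'ar and Paulsen}
Suppose that $Y$ is a polarized $n$-fold on which all curves have degree divisible by $q$.
Koll\'ar \cite{Trento} (see also \cite[section~2]{SV}) projects $Y$ to $\PP^{n+1}$ and lets a very general hypersurface degenerate to the image.
This transfers the divisibility to the hypersurface, up to a factor $n!$.
Veronese varieties are one source of such $Y$, and van Geemen noticed that abelian varieties are another.
Paulsen's idea was to take unions of the resulting hypersurfaces, with a different union for each prime power dividing $d$.

The proof in \cite{Pau} rests on four substantial inputs:
\begin{enumerate}
\item\label{it:mather} Mather's theorem on generic projections \cite{Mat};
\item\label{it:dhs} the theorem of Debarre, Hulek and Spandaw \cite{DHS} that a general polarization of type $(1,\ldots,1,k)$ is very ample for $k>2^n$;
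\item\label{it:hodge} the description of the curve classes on a very general polarized abelian variety;
\item\label{it:dickman} Dickman's asymptotic formula for integers without large prime factors, in Buchstab's version for arithmetic progressions.
\end{enumerate}

\subsection{Main result}
We prove \cite[Theorem~3]{Pau} without any of \ref{it:mather}--\ref{it:dickman}:
\begin{theorem}[Paulsen]\label{thm:main}
For each $n\ge3$, the degrees $d$ in which Conjecture~\ref{conj} holds form a set of positive density.
\end{theorem}
As in \cite{Pau}, this means that for some $c>0$ and all large $x$, there are at least $cx$ such degrees $d\le x$.

Besides basic projective geometry, including Chow varieties, the proof uses two classical facts.
One is Lefschetz's theorem that $3\Theta$ is very ample for every ample divisor $\Theta$ on an abelian variety \cite[\S17]{Mum}.
The other is Mertens' elementary estimate \cite{Mer}, which says that $\sum_{p\le x}1/p-\log\log x$ converges as $x\to\infty$, where $p$ runs over the primes.

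\subsection{First observations and notation}
We fix $n\ge3$ and put
\[ M=n!\cdot(3n)^n \;. \]
Every prime factor of $M$ divides $n!$.

For $q\ge1$, let $D(q)$ be the set of all $d\ge1$ for which there is a non-zero form $F$ of degree $d$ on $\PP^{n+1}$ such that every curve in $\{F=0\}$ has degree divisible by $q$.
We allow $F$ to be reducible and to have repeated factors.
A curve in $\{FG=0\}$ lies in $\{F=0\}$ or in $\{G=0\}$, so \emph{$D(q)$ is closed under addition}.
This is Paulsen's observation \cite[Lemma~12]{Pau}.
The usual specialization argument takes the following form:

\begin{lemma}\label{lem:spec}
If $d\in D(q)$ for every prime power $q\mid d$, then the assertion of Conjecture~\ref{conj} holds in degree $d$.
\end{lemma}
\begin{proof}
In the projective space of forms of degree $d$, let $\Sigma_e$ consist of the forms that vanish on the support of some effective $1$-cycle of degree $e$.
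This set is closed, because the Chow variety of such cycles is projective.
If $d\nmid e$, then some prime power $q\mid d$ does not divide $e$, and a form witnessing $d\in D(q)$ lies outside $\Sigma_e$.
Hence a very general $X$ lies in no $\Sigma_e$ with $d\nmid e$.
But if $X$ contains a positive-dimensional subvariety of degree $e$, then cutting it with general hyperplanes shows that $X\in\Sigma_e$.
\end{proof}

\subsection{Idea of the proof and outline}
The inputs \ref{it:mather} and \ref{it:dhs} are needed in \cite{Pau} because the abelian varieties are embedded by a primitive polarization, so as to reach the degrees $n!\cdot k$.
Our first point is that this precision is unnecessary: the constant $M$ serves as well as $n!$, since it has the same prime factors.
We may therefore multiply the polarization by $3n$.
Very ampleness is then automatic, and a dimension count controls the projection.

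Our second point is that the abelian variety need not be very general.
On a suitable cyclic cover of a product of elliptic curves, the divisibility of degrees follows directly from the vanishing of holomorphic $2$-forms on curves.
This removes \ref{it:hodge}.
(Elliptic curves and \'etale covers also appear, in a different way, in the work of Benoist and Ottem \cite{BO} on the integral Hodge conjecture.)

Section~\ref{sect:lemmas} contains these two steps. In section~\ref{sect:prop}, we deduce a variant of \cite[Proposition~7]{Pau}:
\begin{proposition}\label{prop}
Let $d>1$ be coprime to $n!$, and suppose that $Mq^n\le d$ for every prime power $q\mid d$.
Then Conjecture~\ref{conj} holds in degree $d$.
\end{proposition}
In section~\ref{sect:count}, a direct count takes the place of \ref{it:dickman} and finishes the proof of Theorem~\ref{thm:main}.
Section~\ref{sect:5005} is a supplement that plays no role in this proof.
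It recovers Paulsen's smallest example $d=5005$, which our cruder constant $M$ misses.

\section{Two geometric lemmas}\label{sect:lemmas}

The first lemma is Koll\'ar's \cite{Trento}, restricted to a case where it is easy.

\begin{lemma}\label{lem:proj}
Let $H$ be a very ample line bundle on a smooth projective variety $Y$ of dimension $n$, and let $L=H^{\otimes m}$ with $m\ge n$.
If $q$ is coprime to $n!$ and divides $L\cdot B$ for all curves $B\subset Y$, then $L^n\in D(q)$.
\end{lemma}
\begin{proof}
Any $n+1$ distinct points impose independent conditions on $V=H^0(Y,L)$, since a product of $m$ sections of $H$ can be made to vanish at any $n$ of them and not at the last.

Choose $s_0,\ldots,s_n\in V$ without common zero.
As $L$ is ample, the morphisms
\[ \phi=(s_0:\cdots:s_n)\colon Y\to\PP^n \quad\text{and}\quad \pi_s=(s_0:\cdots:s_n:s)\colon Y\to\PP^{n+1} \]
are finite for all $s\in V$.
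Let $T\subset Y^{n+1}$ be the set of tuples $(y_0,\ldots,y_n)$ of distinct points in a common fibre of $\phi$. Then $\dim T\le n$.
Given such a tuple, pick $j$ with $s_j(y_0)\ne0$.
The equalities $\pi_s(y_0)=\cdots=\pi_s(y_n)$ say that $s/s_j$ takes the same value at all $y_i$, so they are $n$ independent linear conditions on $s$.
They therefore define a subset of $T\times V$ of dimension at most $\dim V$, whose fibre over a general $s\in V$ is finite.
For such an $s$, only finitely many fibres of $\pi=\pi_s$ have more than $n$ points.

The image $\pi(Y)$ is a hypersurface whose degree divides $L^n$, so it is the zero set of a form of degree $L^n$.
Let $C\subset\pi(Y)$ be a curve, and choose a curve $B\subset Y$ mapping onto it.
The degree $\delta$ of $B\to C$ is the number of points in a general fibre, so $\delta\le n$ and $\delta$ is coprime to $q$.
Since $q$ divides $L\cdot B=\delta\cdot\deg C$, it divides $\deg C$.
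\end{proof}

The second lemma gives an explicit substitute for van Geemen's example.

\begin{lemma}\label{lem:ab}
For every $q\ge1$, there is an abelian variety $A$ of dimension $n$ with an ample divisor $\Theta$ such that $\Theta^n=n!\cdot q$ and $q\mid\Theta\cdot B$ for all curves $B\subset A$.
\end{lemma}
\begin{proof}
Choose $\tau_1,\ldots,\tau_n$ in the upper half-plane, algebraically independent over $\QQ$, and let $E_j=\CC/(\ZZ+\tau_j\ZZ)$.
Write the coordinates of $\CC^n$ as $z_j=x_j+\tau_jy_j$ with $x_j,y_j$ real, and set
\[ A=\CC^n/\Lambda \;,\qquad \Lambda=\{z : \text{all } x_j,y_j\in\ZZ \text{ and } x_1+\cdots+x_n\in q\ZZ\} \;. \]
Then $A\to E_1\times\cdots\times E_n$ is an isogeny of degree $q$.
Let $\Theta_k\subset A$ be the preimage of $0\in E_k$; its class is $\dd x_k\wedge\dd y_k$.
The divisor $\Theta=\Theta_1+\cdots+\Theta_n$ is the pullback of the product polarization, so it is ample and $\Theta^n=n!\cdot q$.

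The forms $\dd x_j$, $\dd y_j$ and $\xi=\frac1q(\dd x_1+\cdots+\dd x_n)$ have integral periods on $A$.
Hence the product of any two of them integrates to an integer over any curve $B\subset A$.
For $j\ne k$, the holomorphic $2$-form $\dd z_j\wedge\dd z_k$ vanishes on $B$, so
\[ \int_B(\dd x_j+\tau_j\,\dd y_j)\wedge(\dd x_k+\tau_k\,\dd y_k)=0 \;. \]
This is a linear relation among $1,\tau_j,\tau_k,\tau_j\tau_k$ with integer coefficients, so it is trivial.
The coefficient of $\tau_k$ gives $\int_B\dd x_j\wedge\dd y_k=0$ for $j\ne k$. Consequently,
\begin{equation}\label{eq:div}
\Theta_k\cdot B=\int_B\dd x_k\wedge\dd y_k=q\int_B\xi\wedge\dd y_k\in q\ZZ \;.
\end{equation}
Summing over $k$ proves the lemma.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{sect:prop}

We add up Veronese and abelian examples, following the pattern of \cite[Remark~13]{Pau}.

\begin{proof}[Proof of Proposition~\ref{prop}]
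Let $q>1$ be a prime power dividing $d$. It is coprime to $n!$, so $q>n$. Lemma~\ref{lem:proj} gives:
\begin{itemize}
\item $q^n\in D(q)$, taking $Y=\PP^n$, $H=\Ocal(1)$ and $m=q$;
\item $Mq\in D(q)$, taking $Y=A$ from Lemma~\ref{lem:ab}, $H=\Ocal(3\Theta)$ and $m=n$.
\end{itemize}
As $q$ is coprime to $M$, there is an $i\in\{0,\ldots,M-1\}$ with $iq^{n-1}\equiv d/q\pmod M$. Thus
\[ d=i\cdot q^n+j\cdot Mq \]
for an integer $j$, and $j>0$ because $iq^n<Mq^n\le d$.
Since $D(q)$ is closed under addition, it contains $d$. Now apply Lemma~\ref{lem:spec}.
\end{proof}

\section{Some elementary number theory}\label{sect:count}

It remains to produce enough degrees to which Proposition~\ref{prop} applies.
It is well known that lower bounds of this kind do not require Dickman's theorem; compare \cite[Lemma~2]{BBLMR}.
The count below deals with prime powers and with coprimality to $n!$ at the same time.

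\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ be large, and put $u=x^{1/(n+2)}$ and $v=x^{1/(n+1)}$. Consider the integers $d=ab\le x$ where
\begin{itemize}
\item $b$ is a product of $n+1$ distinct primes from the interval $(u,v]$;
\item $1\le a\le x/b$ and $a\equiv1\pmod{n!}$.
\end{itemize}
From $u^{n+1}<b\le v^{n+1}$ we get $1\le x/b<u$, and in particular $a<u$.
So $b$ is the product of the prime factors of $d$ that exceed $u$, and different pairs $(a,b)$ give different $d$.
Moreover, $d$ is coprime to $n!$ once $u\ge n$, and every prime power dividing $d$ is at most $v$.
Proposition~\ref{prop} therefore applies to all these $d$, with at most $Mv^n=o(x)$ exceptions.

For each $b$, there are at least $\lfloor x/b\rfloor/n!\ge x/(2\,n!\,b)$ choices of $a$.
To bound $\sum1/b$, choose the prime factors of $b$ one after another.
At each step at most $n$ primes are excluded, all larger than $u$. Hence
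\[ (n+1)!\sum_b\frac1b\ \ge\ \Bigl(\sum_{u<p\le v}\frac1p-\frac nu\Bigr)^{n+1} \;, \]
provided that the expression in brackets is positive.
By Mertens' estimate, it tends to $\log\frac{n+2}{n+1}>0$.
So $\sum1/b$ is bounded below by a positive constant, and we obtain at least $cx$ degrees $d\le x$ satisfying Conjecture~\ref{conj}, with $c>0$ depending only on $n$.
\end{proof}

\begin{remark}
The size of $M$ costs nothing in density.
By the finer count in \cite[section~4]{Pau}, the degrees in Proposition~\ref{prop} have density $\frac{\varphi(n!)}{n!}\rho(n)$, where $\varphi$ and $\rho$ are the functions of Euler and Dickman.
This is the same value as in \cite[Remark~17]{Pau}.
\end{remark}

\section{Example in degree \texorpdfstring{$5005$}{5005}}\label{sect:5005}

In this supplement, $n=3$.
To reach small degrees, we need Lemma~\ref{lem:proj} for less positive line bundles.
We use a first-order argument in the spirit of \cite{Mat}.

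\begin{lemma}\label{lem:proj3}
Let $L$ be a globally generated line bundle on a smooth projective threefold $Y$ whose sections separate points.
If $q$ is coprime to $6$ and divides $L\cdot B$ for all curves $B\subset Y$, then $L^3\in D(q)$.
\end{lemma}
\begin{proof}
Let $U\subset H^0(Y,L)^5$ be the non-empty open set of tuples $(s_0,\ldots,s_4)$ without common zero, viewed as maps $\pi\colon Y\to\PP^4$.
If some $\pi\in U$ has at most four points in each fibre, then the last paragraph of the proof of Lemma~\ref{lem:proj} applies with $\delta\le4$.

Suppose instead that every $\pi\in U$ identifies five distinct points $y_1,\ldots,y_5$.
By generic smoothness, near some $\pi\in U$ these can be chosen to depend holomorphically on the map.
We may assume $s_0(y_i)\ne0$ and write $\pi$ as $f=(s_1/s_0,\ldots,s_4/s_0)$.
Choose non-zero linear forms $\lambda_i$ on $\CC^4$ vanishing on $\dd f(T_{y_i}Y)$, and let $W$ be the image of $(\lambda_1,\ldots,\lambda_5)\colon\CC^4\to\CC^5$.
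Choose also a section $s$ of $L$ such that $g=s/s_0$ takes distinct values at the $y_i$.

For $w\in\CC^4$ and small $t$, the map $f+tgw$ comes from $U$, so it sends the corresponding points $y_i(t)$ to a common point $\gamma(t)$.
Differentiating at $t=0$ gives $g(y_i)\lambda_i(w)=\lambda_i(\gamma'(0))$.
Thus $W$ is stable under the diagonal matrix with the distinct entries $g(y_i)$.
As $W$ contains a vector with no zero coordinate, Vandermonde's determinant forces $W=\CC^5$. This contradicts $\dim W\le4$.
\end{proof}

\begin{proposition}[Paulsen]
Conjecture~\ref{conj} holds for $n=3$ and $d=5005=5\cdot7\cdot11\cdot13$.
\end{proposition}
\begin{proof}
Let $q\in\{5,7,11,13\}$. We already know that $q^3\in D(q)$.
Following Koll\'ar, let $S\subset\PP^3$ be a very general surface of degree $q$.
By the Noether--Lefschetz theorem, Lemma~\ref{lem:proj3} applies to $\Ocal(1,q)$ on $S\times\PP^1$, so $3q^2\in D(q)$.

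We claim that $24aq\in D(q)$ for all $a\ge2$.
With the notation of Lemma~\ref{lem:ab}, let $N=N_1\boxtimes N_2\boxtimes N_3$ be a line bundle of degrees $(2,2,a)$ on $E_1\times E_2\times E_3$, and let $L$ be its pullback to $A$.
Then $L$ is globally generated, $L^3=24aq$, and $q\mid L\cdot B$ for all curves $B$ by \eqref{eq:div}.
By Lemma~\ref{lem:proj3}, we only have to check that $L$ separates points.

The cyclic cover $A\to E_1\times E_2\times E_3$ is defined by a line bundle $\eta=\eta_1\boxtimes\eta_2\boxtimes\eta_3$ with each $\eta_j$ of order $q$.
So $H^0(L)$ contains the base point free subspaces $H^0(N)$ and $H^0(N\otimes\eta)$.
The Galois group acts trivially on the first and by a faithful character on the second, so together they separate the points of each fibre.
Two points in different fibres have distinct images $e,e'$ in some $E_j$.
A line bundle of degree at least $2$ on $E_j$ separates $e$ and $e'$ unless it is $\Ocal(e+e')$, and this cannot hold for both $N_j$ and $N_j\otimes\eta_j$.
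Hence one of the two subspaces separates the given points, which proves the claim.

Finally, $5005=i\cdot q^3+j\cdot3q^2+24aq$ for
\[ (q,i,j,a)=(5,17,0,24),\ (7,1,2,26),\ (11,2,5,2),\ (13,1,0,9) \;. \]
So $5005\in D(q)$ in all four cases, and Lemma~\ref{lem:spec} applies.
\end{proof}

\end{document}
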